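# A short proof of Makarov's principle for the Bloch unit ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivrii and Kayumov proved that three variance-like characteristics of Bloch functions have the same universal bound $\Sigma^2_{\mathcal B}$ on the Bloch unit ball. We give a short proof that takes place entirely in the disk. The upper bounds come from a minimum principle. The lower bounds come from adding independently rotated copies of one function. We also replace their numerical estimate $\Sigma^2_{\mathcal B}<0.9$ by $\Sigma^2_{\mathcal B}\le 4/5$, using only the Schwarz–Pick lemma. A classical coefficient inequality improves this to $3/4$.

## 1. Introduction

Let $m$ be normalized Lebesgue measure on the unit circle $\mathbb T$. Write
$$
\langle g\rangle_r=\int_{\mathbb T}g(r\zeta)\,dm(\zeta),\qquad \ell(z)=\log\frac1{1-|z|^2}.
$$
Let $\mathcal U$ be the set of holomorphic functions on the unit disk $\mathbb D$ with $b(0)=0$ and $(1-|z|^2)|b'(z)|\le1$. The asymptotic variance, the integral means spectrum and the constant in the law of the iterated logarithm (LIL) are
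$$
\sigma^2(b)=\limsup_{r\to1}\frac{\langle|b|^2\rangle_r}{\ell(r)},\qquad
\beta_b(\tau)=\limsup_{r\to1}\frac{\log\langle|e^{\tau b}|\rangle_r}{\ell(r)}\quad(\tau\in\mathbb C),
$$
$$
C_{\rm LIL}(b)=\operatorname*{ess\,sup}_{\zeta\in\mathbb T}\ \limsup_{r\to1}\frac{|b(r\zeta)|}{\sqrt{\ell(r)\log\log\ell(r)}}.
$$
These are the usual definitions, since $\ell(r)=|\log(1-r)|+O(1)$. Adding a constant to $b$ changes none of them, so the normalization $b(0)=0$ loses nothing. Put
$$
K=\inf_{0<\rho<1}\ \sup_{b\in\mathcal U}\frac{\langle|b|^2\rangle_\rho}{\ell(\rho)}.
$$

**Theorem 1.**
$$
\Sigma^2_{\mathcal B}:=\sup_{b\in\mathcal U}\sigma^2(b)=\sup_{b\in\mathcal U}C^2_{\rm LIL}(b)=\lim_{\tau\to0}\frac4{|\tau|^2}\sup_{b\in\mathcal U}\beta_b(\tau)=K.
$$

For the second result, let $P\mu(z)=\frac1\pi\int_{\mathbb D}\mu(w)(1-z\bar w)^{-2}\,|dw|^2$ be the Bergman projection, and let $\Sigma^2=\sup_{\|\mu\|_\infty\le1}\sigma^2(P\mu)$.

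**Theorem 2.** $\ \Sigma^2_{\mathcal B}\le 4/5<\Sigma^2$.

### Previous results

Makarov [12] proved that $C_{\rm LIL}$ is bounded on $\mathcal U$. Pommerenke [14, Theorem 8.10] showed that its supremum lies between $0.685$ and $1$. Bañuelos [2] and Lyons [11] gave other proofs of the upper bound.

The equality of the first three quantities in Theorem 1 is the main theorem of Ivrii and Kayumov [8], who also proved $\Sigma^2_{\mathcal B}<\min(0.9,\Sigma^2)$. I know of no other proof of their theorem and no better earlier upper bound.

Their proof passes to the half-plane and represents Bloch functions as Beurling transforms. It then periodizes and tapers the Beltrami coefficient on a grid, using locality estimates from [6] and an isoperimetric property of boxes. It concludes with the theory of [7], which uses Makarov's Bloch martingales, a Green's formula estimate of their local variances, and Stout's martingale LIL.

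### What is new

The main contribution is a proof of Theorem 1 that needs none of these constructions. It compares each characteristic directly with $K$ by means of two elementary lemmas. The formula $\Sigma^2_{\mathcal B}=K$ is a by-product. The bounds $4/5$ and $3/4$ in Section 4 also appear to be new. They replace both the numerical work and the duality argument of [8].

Beyond basic function theory and measure theory, Theorems 1 and 2 use two textbook results.

* **The Hardy–Littlewood maximal theorem** [4, Theorem 1.9]. There is an absolute constant $C_0$ such that $\int_{\mathbb T}\max_{0\le s\le r}|h(s\zeta)|\,dm\le C_0\langle|h|\rangle_r$ for all $h$ holomorphic in $\mathbb D$ and all $r<1$.
* **The classical LIL** [5]. If $X_k$ are bounded, independent, identically distributed real random variables with mean $0$ and variance $v/2$, then almost surely $\limsup_n (X_1+\dots+X_n)/\sqrt{n\log\log n}=\sqrt v$.

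Several ideas have antecedents. The averaging in Lemma 3 is a discrete relative of Lyons's use of hyperbolic Brownian motion [11]. Deducing an upper LIL bound from integral means is standard; see [9]. Approximating extremal functions by iterating $z\mapsto z^d$ is the fractal approximation of [1], and the random rotations are borrowed from the conformal snowflakes of Beliaev and Smirnov [3]. The use of $b''$ in Section 4 is related to McMullen's higher-derivative formulas for the variance [13].

### Two elementary facts

Let $\phi_z(w)=(z+w)/(1+\bar zw)$. If $b\in\mathcal U$, then $|b(z)|\le\operatorname{artanh}|z|$, and $\mathcal U$ contains $b\circ\phi_z-b(z)$ and $b(\eta\,\cdot)$ for all $z\in\mathbb D$ and $\eta\in\mathbb T$.

If $f$ is holomorphic near $\overline{\mathbb D}$, with $f(0)=0$ and $|f|\le R$ on $\mathbb T$, then
$$
\log\langle|e^{\tau f}|\rangle_1=\frac{|\tau|^2}4\langle|f|^2\rangle_1+O_R(|\tau|^3),\qquad\tau\to0. \tag{1}
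$$
To see this, expand $e^{\operatorname{Re}\tau f}$ to second order, and use $2(\operatorname{Re}w)^2=|w|^2+\operatorname{Re}(w^2)$ and $\langle f\rangle_1=\langle f^2\rangle_1=0$.

## 2. The upper bounds

The first lemma says that a variance bound on one circle controls the exponential means on every circle.

**Lemma 3.** For every $c>K$ there are $\tau_0,C>0$ such that
$$
\log\langle|e^{\tau b}|\rangle_r\le\frac{c|\tau|^2}4\,\bigl(\ell(r)+C\bigr) \tag{2}
$$
for all $b\in\mathcal U$, $0<|\tau|\le\tau_0$ and $0\le r<1$.

*Proof.* Choose $\rho$ with $\sup_{\mathcal U}\langle|b|^2\rangle_\rho<c\,\ell(\rho)$, and write $\kappa=c|\tau|^2/4$. The functions $b(\rho\,\cdot)$, $b\in\mathcal U$, are uniformly bounded. So by (1) there is $\tau_0>0$ such that
$$
M:=\sup_{b\in\mathcal U}\langle|e^{\tau b}|\rangle_\rho<e^{\kappa\ell(\rho)}\qquad\text{for }0<|\tau|\le\tau_0 .
$$
Fix such a $\tau$, and consider the averaging operator $Ag(z)=\langle g\circ\phi_z\rangle_\rho$.

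For $b\in\mathcal U$ we have $A|e^{\tau b}|\le M|e^{\tau b}|$, because $b\circ\phi_z-b(z)\in\mathcal U$. Apply this to $b(\eta\,\cdot)$ and integrate over $\eta\in\mathbb T$. It follows that the radial function $I(z)=\langle|e^{\tau b}|\rangle_{|z|}$ satisfies $AI\le MI$. By Jensen's inequality,
$$
A\log I\le\log I+\log M .
$$
Next, the identity
$$
\ell(\phi_z(w))=\ell(z)+\ell(w)+2\log|1+\bar zw| \tag{3}
$$
gives $A\ell=\ell+\ell(\rho)$, since its last term is harmonic in $w$ and vanishes at $w=0$. Hence the continuous function $g=\log I-\kappa\ell$ satisfies
$$
Ag<g\ \text{ on }\mathbb D,\qquad g(0)=0 .
$$

Given $r$, put $s=\phi_r(\rho)$, and let $z$ minimize $g$ on the closed disk of radius $s$ about $0$. If $|z|\le r$, the circle $\phi_z(\rho\mathbb T)$ lies in that disk. Then $Ag(z)\ge g(z)$, which is impossible. Thus $r<|z|\le s$ and $g(z)\le g(0)=0$. Since $|e^{\tau b}|$ is subharmonic, $I$ is nondecreasing in the radius. Using (3) once more,
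$$
\log I(r)\le\log I(z)\le\kappa\ell(z)\le\kappa\ell(s)\le\kappa\bigl(\ell(r)+\ell(\rho)+\log4\bigr).\qquad\square
$$

Fix $c>K$ and $b\in\mathcal U$. The three upper bounds now follow from (2).

**Integral means.** Letting $r\to1$ gives $\beta_b(\tau)\le c|\tau|^2/4$ for $|\tau|\le\tau_0$, where $\tau_0$ does not depend on $b$.

**Variance.** Divide (2) by $|\tau|^2/4$ and let $\tau\to0$ with $r$ fixed. By (1), $\langle|b|^2\rangle_r\le c(\ell(r)+C)$. Hence $\sigma^2(b)\le c$.

**LIL.** Fix $\lambda>1$ and $\eta\in\mathbb T$. Define $r_k$, $x_k$, $t_k$ by
$$
\ell(r_k)=\lambda^k,\qquad x_k=\sqrt{c\lambda^{k+1}\log k},\qquad t_k=\frac{2x_k}{c\lambda^k}.
$$
Since $t_k\to0$, (2) applies with $\tau=t_k\eta$ for large $k$. Chebyshev's inequality and the maximal theorem for $e^{t_k\eta b}$ give
$$
m\Bigl\{\zeta:\max_{0\le r\le r_k}\operatorname{Re}\eta b(r\zeta)>x_k\Bigr\}\le C'e^{-t_kx_k+ct_k^2\lambda^k/4}=C'k^{-\lambda},
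$$
with $C'$ independent of $k$. For $r_{k-1}\le r\le r_k$ we have $x_k^2\le(1+o(1))\lambda^2c\,\ell(r)\log\log\ell(r)$. The Borel–Cantelli lemma therefore gives
$$
\limsup_{r\to1}\frac{\operatorname{Re}\eta b(r\zeta)}{\sqrt{\ell(r)\log\log\ell(r)}}\le\lambda\sqrt c\qquad\text{for a.e. }\zeta .
$$
Since $|w|\cos(\pi/N)\le\max_{\eta^N=1}\operatorname{Re}\eta w$, we get $C_{\rm LIL}(b)\le\lambda\sqrt c/\cos(\pi/N)$ for every $N\ge3$. Letting $N\to\infty$ and $\lambda\to1$ gives $C^2_{\rm LIL}(b)\le c$.

As $c>K$ was arbitrary,
$$
\sup_{\mathcal U}\sigma^2\le K,\qquad\sup_{\mathcal U}C^2_{\rm LIL}\le K,\qquad\limsup_{\tau\to0}\frac4{|\tau|^2}\sup_{\mathcal U}\beta_b(\tau)\le K. \tag{4}
$$

## 3. The lower bounds

Fix $b\in\mathcal U$, $\varepsilon>0$ and an integer $d\ge2$. Put
$$
\delta=\frac1{\varepsilon^2d},\qquad\rho=e^{-\delta},\qquad f(z)=\frac{b(\rho z)}{1+6\varepsilon},\qquad v=\langle|f|^2\rangle_1,\qquad L=\max_{\overline{\mathbb D}}|f'|.
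$$
For a sequence $\omega=(\omega_k)_{k\ge1}$ in $\mathbb T$, define
$$
F_\omega(z)=\sum_{k=1}^\infty f(\omega_kz^{d^k}),\qquad S_n(\zeta)=\sum_{k=1}^nf(\omega_k\zeta^{d^k}),\qquad S_0=0.
$$
The series converges locally uniformly in $\mathbb D$, because $|f(w)|\le L|w|$.

**Lemma 4.** For every $\omega$ we have $F_\omega\in\mathcal U$. Moreover, with $r_n=1-d^{-n}$,
$$
|F_\omega(r_n\zeta)-S_n(\zeta)|\le3L\qquad(n\ge1,\ \zeta\in\mathbb T). \tag{5}
$$

*Proof.* Write $|z|=e^{-y}$ and $y_k=d^ky$, so that $(1-|z|^2)/|z|=2\sinh y$. The chain rule and the bound on $b'$ give
$$
(1+6\varepsilon)(1-|z|^2)|F_\omega'(z)|\le\sum_{k\ge1}\frac{d^k\sinh y}{\sinh(\delta+y_k)}\le\sum_{k\ge1}\frac{2\sinh(y_k/2)}{\sinh(\delta+y_k)} .
$$
The second step uses the convexity of $\sinh$ and $d^k\ge2$. The $k$th term of the last sum is at most
$$
\min\bigl(y_k/\delta,\ 1,\ 2/y_k\bigr).
$$
The first of these bounds follows from $2\sinh(y_k/2)\le y_k\cosh y_k$ and $\sinh(\delta+y_k)\ge\delta\cosh y_k$. The other two hold because dropping $\delta$ leaves $1/\cosh(y_k/2)$.

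The endpoints of the interval $[\varepsilon\delta,1/\varepsilon)$ have ratio $d$. It therefore contains at most one $y_k$, and that term contributes at most $1$. Summing geometric series, the terms with $y_k<\varepsilon\delta$ contribute at most $2\varepsilon$, and those with $y_k\ge1/\varepsilon$ contribute at most $4\varepsilon$. The total is at most $1+6\varepsilon$, so $F_\omega\in\mathcal U$.

The left side of (5) is at most
$$
L\sum_{k\le n}(1-r_n^{d^k})+L\sum_{k>n}r_n^{d^k}\le L\sum_{k\le n}d^{k-n}+L\sum_{k>n}e^{-d^{k-n}}\le3L.\qquad\square
$$

Note that $\ell(r_n)=n\log d+O(1)$. We now choose $\omega$, using the following observation. *If the $\omega_k$ are independent and uniformly distributed on $\mathbb T$, then for each fixed $\zeta$ the summands of $S_n(\zeta)$ are independent copies of $f(\omega_1)$.* Each supremum in Theorem 1 is taken separately, so the choice of $\omega$ may depend on the characteristic and on $\tau$.

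**LIL.** The real parts of the summands have mean $0$ and variance $v/2$. By the classical LIL, for each $\zeta$,
$$
\limsup_{n\to\infty}\frac{\operatorname{Re}S_n(\zeta)}{\sqrt{n\log\log n}}=\sqrt v\qquad\text{for almost every }\omega .
$$
By Fubini's theorem, there is an $\omega$ for which this holds for almost every $\zeta$. Then (5) gives $C^2_{\rm LIL}(F_\omega)\ge v/\log d$.

**Variance.** With $\omega_1,\dots,\omega_{n-1}$ fixed, the average of $\langle|S_n|^2\rangle_1$ over $\omega_n$ is $\langle|S_{n-1}|^2\rangle_1+v$. Choose each $\omega_n$ in turn to give at least this average. Then $\langle|S_n|^2\rangle_1\ge nv$ for all $n$. By (5) and the triangle inequality in $L^2(m)$, we get $\sigma^2(F_\omega)\ge v/\log d$.

**Integral means.** Fix $\tau$. The average of $\langle|e^{\tau S_n}|\rangle_1$ over $\omega_n$ is $\langle|e^{\tau S_{n-1}}|\rangle_1\langle|e^{\tau f}|\rangle_1$. Choosing the $\omega_n$ in the same way gives $\langle|e^{\tau S_n}|\rangle_1\ge\langle|e^{\tau f}|\rangle_1^n$ for all $n$. By (5) and (1),
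$$
\beta_{F_\omega}(\tau)\ge\frac{\log\langle|e^{\tau f}|\rangle_1}{\log d}=\frac{|\tau|^2}4\cdot\frac v{\log d}+O_f(|\tau|^3).
$$

**End of the proof of Theorem 1.** We have shown that each of the numbers
$$
\sup_{F\in\mathcal U}\sigma^2(F),\qquad\sup_{F\in\mathcal U}C^2_{\rm LIL}(F),\qquad\liminf_{\tau\to0}\frac4{|\tau|^2}\sup_{F\in\mathcal U}\beta_F(\tau)
$$
is at least $v/\log d$, where $v=\langle|b|^2\rangle_\rho/(1+6\varepsilon)^2$. Take the supremum over $b\in\mathcal U$. By the definition of $K$ and the inequality $1-\rho^2\le2\delta$, each of these numbers is at least
$$
\frac{K\,\ell(\rho)}{(1+6\varepsilon)^2\log d}\ \ge\ \frac K{(1+6\varepsilon)^2}\cdot\frac{\log(\varepsilon^2d/2)}{\log d}.
$$
Let $d\to\infty$ and then $\varepsilon\to0$. All three numbers are at least $K$. Together with (4), this proves Theorem 1. $\square$

## 4. The size of the constant

This section is independent of Sections 2 and 3. Let $D=(1-|z|^2)^2\partial\bar\partial$ be the invariant Laplacian. It satisfies $D(g\circ\phi_z)=(Dg)\circ\phi_z$ and $D\ell=1$. For $b\in\mathcal U$ put
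$$
q=D|b|^2=(1-|z|^2)^2|b'|^2\in[0,1].
$$
Differentiating at the origin gives
$$
Dq(0)=|b''(0)|^2-2q(0). \tag{6}
$$

### Proof of Theorem 2

**The bound $\Sigma^2_{\mathcal B}\le4/5$.** We first show that
$$
|b''(0)|^2\le8\bigl(1-q(0)\bigr). \tag{7}
$$
Replacing $b$ by $tb$ and letting $t\uparrow1$, we may assume $q(0)=1-2x$ with $0<x\le1/2$. The function $h(z)=(1-x)\,b'(\sqrt x\,z)$ is bounded by $1$ in $\mathbb D$. The Schwarz–Pick inequality $|h'(0)|\le1-|h(0)|^2$ reads
$$
(1-x)\sqrt x\,|b''(0)|\le1-(1-x)^2(1-2x)=4x(1-x)-x^2(1-2x).
$$
Thus $|b''(0)|^2\le16x$, which is (7).

By (6) and (7), $Dq+10q\le8$ at the origin. Applying this to $b\circ\phi_z-b(z)$ gives the same inequality at every $z\in\mathbb D$. In other words,
$$
10|b|^2+q-8\ell\quad\text{is superharmonic.}
$$
Its circular means are therefore at most its value $q(0)\le1$ at the origin. Hence $10\langle|b|^2\rangle_r\le8\ell(r)+1$, and $\sigma^2(b)\le4/5$.

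**The bound $\Sigma^2>4/5$.** Astala, Ivrii, Perälä and Prause [1] proved $\Sigma^2>0.879$. For completeness, here is a version of their example that suffices.

For $n=20^k$, $k\ge0$, set $\mu(w)=(w/|w|)^n$ on the annulus $e^{-3/n}\le|w|<e^{-3/(20n)}$. These annuli are disjoint. Set $\mu=0$ elsewhere. Expanding the kernel of $P$ gives $P\mu=\sum_ka_kz^{20^k}$, where
$$
a_k=2(n+1)\int_{e^{-3/n}}^{e^{-3/(20n)}}s^{n+1}\,ds\ \longrightarrow\ a:=2\bigl(e^{-3/20}-e^{-3}\bigr).
$$
Since $e^{-3/20}>17/20$ and $e^3>20$, we have $a>8/5$ and $\log20<3$. Parseval's identity and the relation $\sum_kr^{2\cdot20^k}\sim\ell(r)/\log20$ now give
$$
\sigma^2(P\mu)=\frac{a^2}{\log20}>\frac{64}{75}>\frac45.\qquad\square
$$

### A refinement

The following is not needed for Theorems 1 and 2. It replaces (7) by the sharp inequality of Wirths and Bonk, as stated in [10, Theorem B]: *if $b\in\mathcal U$ and $|b'(0)|^2=Q(x):=\frac{27}4x(1-x)^2$ with $0\le x\le\frac13$, then $|b''(0)|^2\le\frac{27}4(1-x)^2(1-3x)^2$.*

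**Proposition 5.** $\ \Sigma^2_{\mathcal B}\le3/4$.

*Proof.* The function $Q$ maps $[0,\frac13]$ increasingly onto $[0,1]$. Define $\Phi$ on $[0,1]$ by $\Phi(Q(x))=\frac34\log\frac1{1-x}-\frac{27}{16}x^2$. Then
$$
\Phi'(Q(x))=\frac{2-3x}{18(1-x)^2},\qquad\Phi''(Q(x))=\frac2{243(1-x)^4}.
$$
These expressions extend continuously to the endpoints, so $\Phi\in C^2[0,1]$.

Let $b\in\mathcal U$ and write $q(0)=Q(x)$. Using (6) and $|\partial q(0)|^2=q(0)|b''(0)|^2$, we find at the origin
$$
\begin{aligned}
D\bigl(|b|^2+\Phi(q)\bigr)&=q-2q\Phi'(q)+\bigl(\Phi'(q)+q\Phi''(q)\bigr)|b''|^2\\
&=Q(x)-\tfrac34x(2-3x)+\frac{|b''|^2}{9(1-x)}\\
&\le\tfrac34\bigl[9x(1-x)^2-x(2-3x)+(1-x)(1-3x)^2\bigr]=\tfrac34 .
\end{aligned}
$$
By Möbius invariance the inequality holds throughout $\mathbb D$, so $|b|^2+\Phi(q)-\frac34\ell$ is superharmonic. Since $\Phi$ is bounded, $\langle|b|^2\rangle_r\le\frac34\ell(r)+O(1)$. $\square$

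With Theorem 1, this gives $C_{\rm LIL}(b)\le\frac{\sqrt3}2\sup_{\mathbb D}(1-|z|^2)|b'(z)|$ for every Bloch function $b$.
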